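\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\operatorname{Bin}}
\renewcommand{\paragraph}[1]{\vspace{.4cm}\noindent\textbf{#1} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Acyclic Orientation Game on Random Graphs Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{acyclic orientation game}, a known graph $G=(V,E)$ carries a hidden acyclic orientation, which must be identified by asking for the directions of individual edges. Let $c(G)$ be the number of queries needed in the worst case. Alon and Tuza (1995) showed that the random graph $G(n,p)$ has $c(G)=\Theta(n\log n)$ when $p$ is constant, and $c(G)=O(n\log^3 n)$ for every $p$. The order of magnitude for $p\to 0$ has remained open.

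We determine it for every $p$. Let $d=pn$ and $d_*=\ln n\,\ln\ln n/\ln\ln\ln n$. With probability $1-o(1)$, we have $c(G)=|E|$ exactly if $d\le d_*/1000$, and otherwise
\[
c(G)=\Theta\left(n\log d\cdot\Big(1+\frac{\log(1/p)}{\log\log d}\Big)\right).
\]
Thus the hardest random graphs need $\Theta(n\log^2 n/\log\log n)$ queries, and $d_*/n$ is the threshold for having to query every edge. The upper bound is attained by a deterministic polynomial-time algorithm, and randomization saves at most a constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Sorting $n$ elements amounts to learning an acyclic orientation of the complete graph. The same task makes sense on any graph, but its complexity is known for few families. This paper determines it for random graphs of every density.

\paragraph{The acyclic orientation game: sorting without a promise.}
The input is an undirected graph $G=(V,E)$ on $n$ vertices. An adversary who knows $G$ chooses an acyclic orientation of it. A \defn{query} names an edge and returns its direction, and the algorithm must output the directions of all the edges. We write $c(G)$ for the least worst-case number of queries made by a deterministic algorithm. The problem goes back to Manber and Tompa \cite{MT} and to Aigner, Triesch, and Tuza \cite{ATT}.

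Transitivity may save almost all of the queries, or none. The complete graph has $c(G)=\Theta(n\log n)$, whereas every bipartite graph has $c(G)=|E|$. A graph with $c(G)=|E|$ is called \defn{exhaustive}.

Alon and Tuza \cite{AT} studied the game on the Erd\H{o}s--R\'enyi graph $G=G(n,p)$. They proved two bounds, each holding asymptotically almost surely (a.a.s.), that is, with probability $1-o(1)$.
\begin{itemize}
\item \textbf{Constant density:} For fixed $p>0$, we have $c(G)=\Theta(n\log n)$.
\item \textbf{Arbitrary density:} For every $p=p(n)$, we have $c(G)=O(n\log^3 n)$.
\end{itemize}
This left open the order of $c(G)$ when $p\to0$, and in particular whether $O(n\log n)$ queries suffice at every density. To our knowledge, the bound $O(n\log^3 n)$ has not been improved since.

\paragraph{This paper.}
We find the order of $c(G(n,p))$ for all $p$. Put
\[
d=pn \qquad\text{and}\qquad d_*=\frac{\ln n\,\ln\ln n}{\ln\ln\ln n}.
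\]
Our main result is that, for $d\ge d_*/1000$, a.a.s.
\begin{equation}\label{eq:main}
c(G)=\Theta\left(n\log d\cdot\Big(1+\frac{\log(1/p)}{\log\log d}\Big)\right).
\end{equation}
The upper bound comes from a deterministic polynomial-time algorithm. The lower bound applies even to randomized algorithms that err with probability $1/3$.

It follows that $O(n\log^2 n/\log\log n)$ queries suffice at every density, and that this many are necessary when $p=n^{-\alpha}$ for any fixed $0<\alpha<1$. So a random graph can be harder than the complete graph by a factor of order $\log n/\log\log n$.

Our second result covers the remaining densities exactly: for $d\le d_*/1000$, the graph is a.a.s.\ exhaustive. By \eqref{eq:main}, a vanishing fraction of the edges suffices once $d/d_*\to\infty$. Hence $d_*/n$ is the threshold for exhaustiveness.

The algorithm resembles that of Kuszmaul and Narayanan \cite{KN}. They study stochastic generalized sorting, in which the order is chosen independently of the random edges and is then planted as a Hamiltonian path. They filter the vertices through geometrically shrinking levels. The filter works because of \emph{anchor sets}: sets of vertices occupying a narrow range of the order, and large enough that most vertices have an edge into them. Vertices that miss the anchor set may be promoted to a smaller level, and the levels are rebuilt as the algorithm proceeds. Their analysis uses both the independence of the order and the planted path, and the present game has neither. We use anchor sets whose relative order is certified by queries, so that our filter works for all orientations at once.

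\paragraph{Other related work.}
For arbitrary graphs, Pikhurko \cite{Pik} proved that $c(G)\le(1/4+o(1))n^2$ and that $c(G)$ is NP-hard to approximate within some constant factor. Goswami and Jacob \cite{GJ} study the game under the name DAG sorting. Jiang et al.\ \cite{JWZZ} give a randomized algorithm using $\tilde O(nk+n^{3/2})$ queries when the orientation has width $k$. They also treat random query graphs for a width-$k$ poset that is fixed in advance.

If the orientation is promised to contain a directed Hamiltonian path, the game becomes the generalized sorting problem of Huang, Kannan, and Khanna \cite{HKK}. That problem has seen rapid recent progress \cite{BF}, culminating in a worst-case optimal algorithm \cite{DM}. The promise is essential there, as bipartite graphs show.

The closest structural results concern sorting in rounds, where one queries \emph{all} the edges and counts the relations that follow. Bollob\'as and Brightwell \cite{BB} proved that $d_*/n$ is the threshold for every acyclic orientation of $G(n,p)$ to make all but $o(n^2)$ pairs comparable. The function $d_*$ therefore first appears in their work, for a different property. Alon and Azar \cite{AA} used estimates of a related kind to sort in two rounds with $O(n^{3/2}\log n/\sqrt{\log\log n})$ comparisons. Following the growth of reachable sets from layer to layer is standard in that literature, and we use it too. Those results count pairs left incomparable, and do not by themselves determine how many edges an adaptive algorithm must query.

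\subsection{Roadmap}

Section \ref{sec:overview} explains the arguments informally. Section \ref{sec:upper} presents the algorithm and proves the upper bound, and Section \ref{sec:lower} proves the matching lower bound. Section \ref{sec:exhaustive} treats sparse graphs and assembles the final answer. Appendix \ref{sec:code} contains pseudocode.

\section{Technical Overview}\label{sec:overview}

\paragraph{The setup.}
Write $L=\ln d$ and $t=1+\ln(1/p)/\ln L$, so that the target bound is $\Theta(nLt)$. Two scales govern the game. The first is $s\approx L/p$. The graph has independent sets of about this size, but any two disjoint sets that are a constant factor larger are joined by an edge. The second is $h\approx st$. If we cut an order of the vertices into layers of size about $s$, then a vertex has about $L$ neighbors in each layer. Its set of descendants should therefore grow by a factor of about $L$ per layer, and fill a layer after about $t$ steps. So $h$ is the distance in the order at which transitivity starts to help. About $nph\approx nLt$ edges are shorter than this.

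\paragraph{The basic algorithm design.}
We maintain anchor sets $A_1,\dots,A_r$ of size $h$, where every vertex of $A_i$ is known to precede every vertex of $A_{i+1}$. A vertex with a neighbor in each anchor set can be located among them by binary search, and it is then stored in a bucket. When a bucket reaches size $10h$, we query all the edges inside it and extract three new anchor sets, which replace the two next to the bucket. As with node splits in a B-tree, the number of these rebuilds is bounded by the final size of the structure.

The adversary can arrange for some vertices to miss an anchor set, but fewer than $s$ vertices miss any one set. We promote these vertices to a much smaller level, on which the construction is repeated.

\paragraph{The structure of the analysis.}
The main step is to show that a full bucket always contains three new anchor sets. This reduces to finding a vertex with $s$ descendants in \emph{every} acyclic orientation of \emph{every} set of $h$ vertices. A direct expansion argument does not give growth by a factor of $L$ at all densities, because the adversary can select small sets whose neighborhoods overlap heavily.

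We instead follow the ancestor sets of many vertices at once. When a new layer is added, either these sets grow by a factor of $L$, or they overlap heavily. In the second case, averaging produces a single vertex that reaches a constant fraction of the new layer, and this is the vertex we wanted.

\paragraph{The lower bounds.}
The adversary builds nearly independent layers of size about $L/p$ and orients the edges from earlier layers to later ones. Within a window of about $t$ layers there are too few directed paths to imply many edges, so most edges in the window must be queried. When $d$ is a small multiple of $d_*$, the entire graph fits in one window. The few implied edges then lie on cycles that do not interact, and the adversary can force every query on each cycle separately.

\section{Identifying an Orientation of a Random Graph}\label{sec:upper}

\subsection{Algorithm Design}\label{sec:design}

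\paragraph{Conventions and notation.}
We assume throughout that $n$ is sufficiently large, and all implied constants are absolute. In this section and the next, $d=pn\ge\ln n$. Define
\[
L=\ln d,\qquad t=1+\frac{\ln(1/p)}{\ln L},\qquad s=\Big\lceil\frac{100L}{p}\Big\rceil,
\]
\[
\ell=16s,\qquad b=\lceil L\rceil,\qquad \tau=\Big\lceil\frac{\ln\ell}{\ln b}\Big\rceil,\qquad h=4\tau\ell .
\]
Then $L\to\infty$ and $s\le 101L/p\le n$. Since $\ln\ell\le 2\ln L+\ln(1/p)$, we have $\tau\le3t$, and so
\begin{equation}\label{eq:h}
h\ge 64s \qquad\text{and}\qquad ph=O(Lt).
\end{equation}
We write $u\prec v$ if $u\ne v$ and the hidden orientation has a directed path from $u$ to $v$. For sets, $X\prec Y$ means that $x\prec y$ for all $x\in X$ and $y\in Y$.

\paragraph{Typical graphs.}
The algorithm relies on three properties of $G$, which we establish in Subsection \ref{sec:analysis}.

\begin{proposition}\label{prop:typical}
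A.a.s.\ the graph $G=G(n,p)$ satisfies the following.
\begin{itemize}
\item[(P1)] Any two disjoint sets of $s$ vertices are joined by an edge.
\item[(P2)] Every set of $m\ge s$ vertices spans at least $pm^2/8$ and at most $2pm^2$ edges.
\item[(P3)] For every set $W$ of $h$ vertices and every acyclic orientation of $G[W]$, some vertex reaches at least $s$ other vertices by directed paths in $G[W]$.
\end{itemize}
\end{proposition}

We call such a graph \defn{typical}. The next lemma, proved in Subsection \ref{sec:correct}, supplies new anchor sets.

\begin{lemma}\label{lem:split}
Let $G$ be typical, and let $W$ be a set of $10h$ vertices. Given the directions of all edges of $G[W]$, one can find in polynomial time three sets $A,A',A''\subseteq W$, each of size $h$, with $A\prec A'\prec A''$.
\end{lemma}

\paragraph{Levels, anchor sets, and buckets.}
The algorithm, \textsc{AnchorOrient}, works through \defn{levels} $V=U_0\supseteq U_1\supseteq\cdots$ until it reaches an empty one. Processing $U_j$ defines $U_{j+1}$ and determines every edge of $G[U_j]$ that has an endpoint outside $U_{j+1}$.

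While a level $U$ is processed, it is partitioned into a \defn{pool} and an alternating sequence
\[
B_0,\ A_1,\ B_1,\ A_2,\ \dots,\ A_r,\ B_r
\]
of \defn{buckets} $B_i$ and \defn{anchor sets} $A_i$. Initially $r=0$, the bucket $B_0$ is empty, and the pool is $U$. We maintain two invariants.
\begin{itemize}
\item[(I1)] Each anchor set has size $h$, and $A_1\prec A_2\prec\cdots\prec A_r$.
\item[(I2)] Let $v\in B_i$. If $i\ge1$, then $a\prec v$ for some $a\in A_i$. If $i<r$, then $v\prec a'$ for some $a'\in A_{i+1}$.
\end{itemize}

\paragraph{Inserting a vertex.}
Suppose that a pool vertex $v$ has a neighbor $a_j\in A_j$ for every $1\le j\le r$. (This is vacuous if $r=0$.) By (I1) and acyclicity, the indices $j$ for which the edge points from $a_j$ to $v$ form an initial segment $\{1,\dots,i\}$, where $0\le i\le r$. We find $i$ by binary search and move $v$ to $B_i$.

\paragraph{Rebuilding anchor sets.}
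As soon as a bucket $B_i$ reaches size $10h$, we query all the edges inside it and apply Lemma \ref{lem:split} to obtain $A\prec A'\prec A''$. We delete from the sequence those of
\[
B_{i-1},\ A_i,\ B_i,\ A_{i+1},\ B_{i+1}
\]
that exist. In their place we put $\emptyset,A,\emptyset,A',\emptyset,A'',\emptyset$, where the four empty sets are buckets, and we renumber. All vertices of the deleted sets, other than those in $A\cup A'\cup A''$, return to the pool.

\paragraph{Promoting vertices.}
We continue inserting and rebuilding until every vertex in the pool lacks a neighbor in some current anchor set. The vertices then in the pool are \defn{promoted}, and they form the next level. The other vertices form the \defn{groups} $C_0=B_0$ and $C_i=A_i\cup B_i$ for $1\le i\le r$. Each group has fewer than $11h$ vertices. We will see that
\begin{equation}\label{eq:groups}
C_i\prec C_j\qquad\text{whenever } j\ge i+2.
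\end{equation}

\paragraph{Finishing a level.}
First we query every edge that lies inside a group or joins consecutive groups.

Next we handle each promoted vertex $v$, once for the groups of even index and once for those of odd index. Let $D_1\prec\cdots\prec D_g$ be the groups of the given parity that contain a neighbor of $v$, and choose a neighbor $u_f\in D_f$ for each $f$. By binary search, find the $j\in\{0,\dots,g\}$ such that the edge $u_fv$ points to $v$ exactly when $f\le j$. Then query all the edges from $v$ to those of $D_j,D_{j+1}$ that exist. We say that $v$ \defn{selects} these groups.

\subsection{Algorithm Correctness}\label{sec:correct}

We begin by showing that a rebuild can always be carried out.

\begin{proof}[Proof of Lemma \ref{lem:split}]
Take a topological order of $G[W]$ and cut it into five consecutive blocks $W_1,\dots,W_5$ of size $2h$.

In $G[W_2]$, fewer than $h$ vertices have fewer than $s$ proper descendants, since any $h$ such vertices would violate (P3). Applying (P3) to the reversed orientation shows that fewer than $h$ vertices have fewer than $s$ proper ancestors. So some $y\in W_2$ has at least $s$ ancestors and at least $s$ descendants in $W_2$. Choose $y'\in W_4$ in the same way.

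By (P1), fewer than $s$ vertices of $W_1$ have no neighbor among the ancestors of $y$ in $W_2$. Every other vertex of $W_1$ precedes $y$, because edges between blocks point forward. Similarly, fewer than $2s$ vertices $v\in W_3$ fail to satisfy $y\prec v\prec y'$, and fewer than $s$ vertices of $W_5$ fail to follow $y'$. Since $2h-2s\ge h$, we can choose sets $A\subseteq W_1$, $A'\subseteq W_3$, and $A''\subseteq W_5$ of size $h$ with
\[
A\prec \{y\}\prec A'\prec \{y'\}\prec A''.
\]
All of these choices require only reachability computations in $G[W]$.
\end{proof}

\begin{proposition}\label{prop:invariants}
On a typical graph, (I1) and (I2) always hold. A level with $m$ vertices performs at most $m/h$ rebuilds and at most $33m$ insertions, and it promotes at most $m/64$ vertices.
\end{proposition}

\begin{proof}
Insertions preserve the invariants by construction. Consider a rebuild of $B_i$. If $A_{i-1}$ exists, then each vertex of $B_i$ follows a vertex of $A_i$, so $A_{i-1}\prec B_i$. Likewise $B_i\prec A_{i+2}$ if $A_{i+2}$ exists. The new anchor sets lie in $B_i$, so (I1) is preserved. Every surviving bucket keeps the anchor sets next to it, and the new buckets are empty, so (I2) is preserved.

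A rebuild deletes at most two anchor sets and creates three. The anchor sets are disjoint, so $r\le m/h$ at all times, and there are at most $m/h$ rebuilds. Each returns at most $2h+3\cdot10h=32h$ vertices to the pool. Hence there are at most $m+32m$ insertions.

By (P1), fewer than $s$ pool vertices have no neighbor in a given anchor set. The number of promoted vertices is therefore at most $rs\le ms/h\le m/64$.
\end{proof}

\begin{corollary}\label{cor:correct}
On a typical graph, \textsc{AnchorOrient} identifies every acyclic orientation.
\end{corollary}

\begin{proof}
Let $j\ge i+2$. Each vertex of $C_i$ precedes some vertex of $A_{i+1}$, and each vertex of $C_j$ equals or follows some vertex of $A_j$. Since $A_{i+1}\prec A_j$, this proves \eqref{eq:groups}. So every edge between two unpromoted vertices of the level is either queried or determined by \eqref{eq:groups}.

Now let $v$ be promoted, and use the notation of the finishing step. For $f<j$ we have $D_f\prec\{u_j\}\prec\{v\}$, and for $f>j+1$ we have $\{v\}\prec\{u_{j+1}\}\prec D_f$. The edges from $v$ to $D_j$ and $D_{j+1}$ are queried. Thus only the edges between promoted vertices remain, and these belong to the next level. The levels shrink, so every edge is eventually determined.
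\end{proof}

\subsection{Analyzing the Query Complexity}\label{sec:analysis}

We first prove that random graphs are typical, and then count queries. We use the Chernoff bound $\Pr[X\le\mu/2]\le e^{-\mu/8}$ for a binomial variable $X$ of mean $\mu$. We also use that, for $s\le m\le n$,
\begin{equation}\label{eq:binom}
\binom nm\le\Big(\frac{en}{m}\Big)^m\le\Big(\frac{ed}{100L}\Big)^m\le e^{Lm}.
\end{equation}

The following lemma is the core of the upper bound. Its failure probability is small enough to survive a union bound over all the adversary's choices.

\begin{lemma}\label{lem:reach}
Fix disjoint sets $V_1,\dots,V_{4\tau}$ of $\ell$ vertices each. Direct each edge of $G(n,p)$ between two of these layers towards the later one, and ignore all other edges. With probability at least $1-e^{-4Lh}$, some vertex reaches at least $s$ others.
\end{lemma}

\begin{proof}
A \defn{front of weight $k$} is a set $X$ of $\ell/2$ vertices in one layer together with, for each $x\in X$, a set $R(x)$ of exactly $k$ vertices that reach $x$. Here $x$ counts as reaching itself. We start with a front of weight $1$ in $V_1$, and process $V_2,\dots,V_{4\tau}$ in order. The front held when we come to $V_j$ will depend only on the edges among earlier layers.

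Let $X$ be that front, and let $k$ be its weight. For each $y\in V_j$, run the following experiment, starting from $Z_y=\emptyset$. Take the first $x\in X$ that has not yet been tested for $y$ and satisfies
\[
|R(x)\setminus Z_y|\ge k/2 .
\]
Test whether $xy$ is an edge. If it is, call the test a success and add $R(x)$ to $Z_y$. Repeat until one of the following occurs, and classify $y$ by the first that applies.
\begin{itemize}
\item There have been $2b$ successes. Then $y$ is \defn{rich}, and $|Z_y|\ge bk$.
\item There have been $\ell/4$ tests. Then $y$ is \defn{unlucky}.
\item No eligible $x$ remains. Then $y$ is \defn{saturated}. More than half of the vertices $x\in X$ are untested, and each of them has $|R(x)\cap Z_y|>k/2$.
\end{itemize}
In all cases, every vertex of $Z_y$ lies in an earlier layer and reaches $y$. If at least $\ell/2$ vertices of $V_j$ are rich, we use them to form a new front of weight $bk$. Otherwise we keep the old front. Call the layer $V_j$ unlucky if at least $\ell/4$ of its vertices are unlucky.

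Condition on the edges among the layers before $V_j$. The tests for a given $y$ reveal independent bits, each equal to $1$ with probability $p$. Since $p\ell/4\ge400L\ge 4b$,
\[
\Pr[y\text{ is unlucky}]\le\Pr[\Bin(\ell/4,p)<2b]\le e^{-50L}.
\]
The experiments for different $y$ use disjoint sets of pairs, so they are independent. Thus $V_j$ is unlucky with conditional probability at most $2^\ell e^{-50L\ell/4}\le e^{-10L\ell}$. The probability that at least $2\tau$ layers are unlucky is therefore at most
\[
2^{4\tau}e^{-20\tau L\ell}=2^{4\tau}e^{-5Lh}\le e^{-4Lh}.
\]

Suppose that fewer than $2\tau$ layers are unlucky. Then at least $2\tau$ of the $4\tau-1$ processed layers are not. If each of these produced a new front, the final weight would be at least
\[
b^{2\tau}\ge\ell\, b^\tau>4\tau\ell=h,
\]
which exceeds the total number of vertices in the layers. So some layer has fewer than $\ell/4$ unlucky vertices and fewer than $\ell/2$ rich ones. More than $\ell/4$ of its vertices are saturated.

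Let $X$ be the front used for this layer. Choose $x\in X$ uniformly, and then $z\in R(x)$ uniformly. For each saturated $y$, we have $z\in Z_y$ with probability more than $1/4$. Hence some $z$ belongs to $Z_y$ for at least $\ell/16=s$ vertices $y$, and it reaches all of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:typical}]
By \eqref{eq:binom}, property (P1) fails with probability at most $e^{2Ls}e^{-ps^2}\le e^{-98Ls}$.

For (P2), fix a set of $m\ge s$ vertices. Its number $X$ of edges is binomial with mean $\mu\in[pm^2/4,\,pm^2/2]$. Therefore
\[
\Pr[X<pm^2/8]\le e^{-pm^2/32}
\qquad\text{and}\qquad
\Pr[X>2pm^2]\le \E[e^X]\,e^{-2pm^2}\le e^{(e-1)\mu-2pm^2}\le e^{-pm^2}.
\]
Both bounds are at most $e^{-3Lm}$, since $pm\ge100L$. So (P2) fails with probability at most $\sum_{m\ge s}2e^{-2Lm}=o(1)$.

Property (P3) is vacuous if $h>n$. Otherwise, suppose that it fails for some $W$ and some orientation. Cutting a topological order of $G[W]$ into $4\tau$ consecutive layers of size $\ell$ gives a sequence for which the conclusion of Lemma \ref{lem:reach} fails. There are at most $\binom n\ell^{4\tau}\le e^{Lh}$ sequences of layers. So (P3) fails with probability at most $e^{-3Lh}$.
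\end{proof}

It remains to add up the queries.

\begin{lemma}\label{lem:cost}
On a typical graph, a level with $m\ge10h$ vertices uses $O(mLt)$ queries. A nonempty level with fewer than $10h$ vertices is the last one, and it uses $O(nLt)$ queries.
\end{lemma}

\begin{proof}
By (P2), every set of at most $22h$ vertices spans $O(ph^2)$ edges. (If the set has fewer than $s$ vertices, first enlarge it.) Also $r\le n/h\le d$, so each binary search uses $O(L)$ queries.

Let $m\ge10h$. By Proposition \ref{prop:invariants}, there are $O(m)$ binary searches, including those for promoted vertices. They cost $O(mL)$ in total. There are at most $m/h$ rebuilds, each costing $O(ph^2)$. There are $O(m/h)$ groups, and each group together with its successor spans $O(ph^2)$ edges.

Now let $S_i$ be the set of promoted vertices that select $C_i$. A vertex selects at most four groups, so $\sum_i|S_i|\le4m$. Cut each $S_i$ into $\lceil|S_i|/h\rceil$ pieces of size at most $h$. This gives at most $4m/h+r+1=O(m/h)$ pieces, and each piece together with its group spans $O(ph^2)$ edges. The total cost of the level is thus $O(mL+mph)$, which is $O(mLt)$ by \eqref{eq:h}.

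If $m<10h$, then every vertex goes into $B_0$ and none is promoted. The algorithm queries the edges of the level, and by (P2) there are at most $2p\min\{10h,n\}^2\le20phn=O(nLt)$ of them.
\end{proof}

The level sizes sum to at most $2n$ by Proposition \ref{prop:invariants}. Together with Proposition \ref{prop:typical} and Corollary \ref{cor:correct}, this proves the upper bound.

\begin{theorem}\label{thm:upper}
Let $d=pn\ge\ln n$. A.a.s.\ the graph $G=G(n,p)$ is such that the deterministic algorithm \textsc{AnchorOrient} identifies every acyclic orientation of $G$ in polynomial time with $O(nLt)$ queries.
\end{theorem}

\section{Lower Bound for Random Graphs}\label{sec:lower}

We now show that one cannot do asymptotically better than the cheaper of two options: running \textsc{AnchorOrient}, and querying every edge.

\begin{theorem}\label{thm:lower}
Let $d=pn\ge\ln n$. A.a.s.\ the graph $G=G(n,p)$ has the following property. Every randomized algorithm that identifies each acyclic orientation of $G$ with probability at least $2/3$ makes $\Omega(n\min\{d,Lt\})$ queries in expectation on some orientation.
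\end{theorem}

An edge $u\to v$ of an acyclic orientation is a \defn{cover edge} if there is no other directed path from $u$ to $v$. We use two standard obstructions.

\begin{lemma}\label{lem:obstructions}
Suppose that an algorithm as in Theorem \ref{thm:lower} makes at most $T$ queries in expectation on every orientation. Then every acyclic orientation has at most $3T$ cover edges, and $G$ has at most $2^{6T+1}$ acyclic orientations.
\end{lemma}

\begin{proof}
Reversing a cover edge $e$ of an acyclic orientation $O$ gives another acyclic orientation. With the same random bits, the runs on these two inputs agree unless $e$ is queried. The output is $O$ with probability at least $2/3$ on the first input and at most $1/3$ on the second. So on input $O$, the edge $e$ is queried with probability at least $1/3$.

For the second claim, abort any run that would exceed $6T$ queries. By Markov's inequality, the success probability is still at least $1/2$. Some choice of the random bits then gives a binary decision tree of depth at most $6T$ that is correct on at least half of the orientations.
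\end{proof}

The hard orientation comes from greedy coloring, whose analysis on random graphs goes back to Grimmett and McDiarmid \cite{GM}. We seed each color class with about $1/p$ vertices. This keeps every conditional edge probability below $2p$ after the coloring is revealed. Assume that $p\le1/2$, and set
\[
\sigma=\lceil1/p\rceil,\qquad w=\Big\lfloor\frac{L}{4p}\Big\rfloor,\qquad q=\Big\lfloor\frac{(1-1/L)\,n}{w}\Big\rfloor .
\]
For large $n$,
\begin{equation}\label{eq:params}
\sigma\le\frac2p\le \frac{L}{5p}\le w,\qquad \frac dL\le q\le\frac{5d}{L},\qquad \frac nL\le n-qw\le\frac nL+w\le\frac n2 .
\end{equation}

Before looking at $G$, fix disjoint sets $V_1,\dots,V_q$ of $\sigma$ vertices each, and call their members \defn{seeds}. For $j=1,\dots,q$, scan the vertices that belong to none of the sets, in order of their labels. For each scanned vertex $v$, reveal only \emph{whether} $v$ has a neighbor in the current set $V_j$, and add $v$ to $V_j$ if it has none. End the scan when $|V_j|=w$ or the vertices run out. Finally, put all leftover vertices in $V_{q+1}$.

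Let $\mathcal T$ be the transcript of the revealed answers. It determines the layers $V_1,\dots,V_{q+1}$. We call $\mathcal T$ \defn{complete} if $|V_j|=w$ for all $j\le q$.

\begin{proposition}\label{prop:layers}
A.a.s.\ the transcript is complete. Moreover, for every possible transcript $\mathcal T$ and every set $F$ of vertex pairs,
\begin{equation}\label{eq:spread}
\Pr[F\subseteq E\mid\mathcal T]\le(2p)^{|F|}.
\end{equation}
\end{proposition}

\begin{proof}
Each answer concerns a \defn{bundle} of between $\sigma$ and $w$ pairs, namely those joining $v$ to the current $V_j$. The bundles are disjoint. Indeed, a pair can occur only in the scan for the layer of its first-assigned endpoint, and its other endpoint is examined at most once in that scan.

Given the earlier answers, a scanned vertex is therefore accepted with probability at least $(1-p)^w\ge e^{-2pw}\ge d^{-1/2}$. At least $n-qw\ge n/L$ vertices are available for each scan. Put $\mu=n/(L\sqrt d)$, and note that $w\le nL/(4d)\le\mu/2$. A given layer stays below size $w$ with probability at most
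\[
\Pr\big[\Bin(\lceil n/L\rceil,d^{-1/2})<w\big]\le e^{-\mu/8}\le e^{-\sqrt n/(8\ln n)}.
\]
A union bound over the layers proves the first claim.

Conditioning on $\mathcal T$ specifies, for each bundle, whether it contains an edge. The bundles and the remaining pairs stay mutually independent. A bundle conditioned to contain an edge contains $f\ge1$ specified edges with probability at most
\[
\frac{p^f}{1-(1-p)^\sigma}\le\frac{p^f}{1-1/e}\le(2p)^f.
\]
The same bound is trivial for empty bundles and for the remaining pairs. Multiplying gives \eqref{eq:spread}.
\end{proof}

Order the vertices by layer, breaking ties by label, and direct every edge forward. We call this the \defn{layered orientation}. A directed path in it is determined by its vertex set.

A vertex set $P$ is \defn{admissible} if, for each $j\le q$, the set $P\cap V_j$ has at most one vertex or consists only of seeds. This notion depends only on $\mathcal T$, and subsets of admissible sets are admissible. The vertex set of any directed path is admissible: the path meets each layer in a consecutive stretch, and for $j\le q$ every edge inside $V_j$ joins two seeds.

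\begin{lemma}\label{lem:paths}
Fix a complete transcript, and for $W\subseteq V$ let $\Phi(W)=\sum_P(2p)^{|P|}$, where $P$ ranges over the admissible subsets of $W$, including $\emptyset$. If $W$ is the union of $k$ of the layers $V_1,\dots,V_q$, then $\Phi(W)\le L^k$. Moreover, $\ln\Phi(V)\le 6d\ln L/L$.
\end{lemma}

\begin{proof}
The sum factors over the layers. For $j\le q$,
\[
\Phi(V_j)\le(1+2p)^\sigma+2pw\le e^4+L/2\le L .
\]
By \eqref{eq:params}, the last layer has $\ln\Phi(V_{q+1})\le2p|V_{q+1}|\le2d/L+L/2$. Hence
\[
\ln\Phi(V)\le\frac{5d}{L}\ln L+\frac{2d}{L}+\frac L2\le\frac{6d\ln L}{L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
First suppose that $t<600$. By (P2), a.a.s.\ every independent set has fewer than $s$ vertices. A topological order is built by repeatedly removing a source, and the current sources are always independent. So each acyclic orientation has at most $s^n$ topological orders, and the number of acyclic orientations is at least
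\[
\frac{n!}{s^n}\ge\Big(\frac{n}{es}\Big)^n\ge\Big(\frac{d}{101eL}\Big)^n\ge e^{nL/2}.
\]
Lemma \ref{lem:obstructions} gives $T=\Omega(nL)=\Omega(nLt)$.

Now suppose that $t\ge600$, which implies $p\le1/2$. Fix a complete transcript $\mathcal T$ and consider the layered orientation. Let $k=\min\{q,\lfloor t-1\rfloor\}$. By \eqref{eq:params} and the definition of $t$,
\[
k\ge599,\qquad kw\ge s,\qquad L^k\le1/p,\qquad kL\ge\min\{d,Lt/2\}.
\]
From $V_1,\dots,V_q$, form $N=\lfloor q/k\rfloor\ge q/(2k)$ disjoint \defn{windows}, each a union of $k$ consecutive layers.

Suppose that an edge $u\to v$ inside a window $W$ is not a cover edge. Then there is a directed path from $u$ to $v$ whose vertex set $P$ has size at least $3$. The set $P$ is admissible, and it lies in $W$ because $W$ is an interval of the order. It determines $|P|$ distinct pairs that must all be edges, namely its consecutive pairs and the pair $uv$ of its extreme vertices. By \eqref{eq:spread} and Lemma \ref{lem:paths}, the expected number of non-cover edges inside $W$, given $\mathcal T$, is at most $\Phi(W)\le L^k\le1/p$.

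By Markov's inequality, the probability that the windows contain more than $Np(kw)^2/16$ non-cover edges in total is at most $16/(pkw)^2\le400/L^2=o(1)$. On the other hand, if (P2) holds, then the windows contain at least $Np(kw)^2/8$ edges. Both (P2) and completeness hold a.a.s. So a.a.s.\ the number of cover edges is at least
\[
\frac{Np(kw)^2}{16}\ \ge\ \frac{(qw)\cdot k\cdot(pw)}{32}\ \ge\ \frac{nkL}{320}\ =\ \Omega(n\min\{d,Lt\}).
\]
Lemma \ref{lem:obstructions} completes the proof.
\end{proof}

\section{Exhaustiveness of Sparse Random Graphs}\label{sec:exhaustive}

For sparse graphs we show that not even one query can be saved. The layered orientation may have some non-cover edges, for instance in triangles, so the adversary has to answer adaptively. We first give a deterministic condition under which this is possible.

\begin{lemma}\label{lem:exhaustive}
Suppose that $G$ has an acyclic orientation $O$ in which every union of at most seven directed paths has no more edges than vertices. Then $G$ is exhaustive.
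\end{lemma}

\begin{proof}
A connected graph with two distinct cycles has more edges than vertices. So no such subgraph of $G$ is a union of at most seven directed paths of $O$.

Call a cycle \defn{special} if, in $O$, all but exactly one of its edges point the same way around it. A special cycle is a union of two directed paths. Call an edge \defn{ordinary} if it lies on no special cycle. Call a path \defn{almost directed} if at most one of its edges points backward in $O$. Such a path is a union of at most three directed paths. We note two facts.
\begin{itemize}
\item[(a)] Distinct special cycles are vertex-disjoint. Otherwise their union would be connected, contain two cycles, and consist of four directed paths.
\item[(b)] No almost directed path of positive length, consisting of ordinary edges, has both ends on special cycles. Otherwise, take its union with the one or two special cycles at its ends. This union is connected and consists of at most seven directed paths. It also contains two distinct cycles. That is clear if the special cycles differ. If they coincide, then each edge of the path lies on a second cycle, since deleting it leaves its endpoints connected.
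\end{itemize}

Let $O'$ be obtained from $O$ by giving each special cycle any orientation other than the two cyclic ones, and reversing at most one ordinary edge. We claim that $O'$ is acyclic. Suppose that $D$ is a directed cycle of $O'$. If all its edges are ordinary, then exactly one of them was reversed, since $O$ is acyclic. This makes $D$ special, a contradiction. If none of its edges is ordinary, then by (a) it is a special cycle, and these were not oriented cyclically. In the remaining case, a maximal stretch of ordinary edges of $D$ contradicts (b). This proves the claim.

The adversary answers queries to ordinary edges according to $O$. On each special cycle, it directs the first queried edge clockwise and all later ones counterclockwise. Every cycle has at least three edges. So by the claim, these answers always extend to an acyclic orientation.

Suppose that the algorithm stops without querying some edge $e$. Reveal all the other edges by the same rule. Each special cycle now has an edge in each direction, not counting $e$. By the claim, both directions of $e$ give acyclic orientations consistent with the answers. The algorithm is wrong on one of them.
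\end{proof}

\begin{theorem}\label{thm:exhaustive}
If $pn\le d_*/1000$, then $G(n,p)$ is a.a.s.\ exhaustive.
\end{theorem}

\begin{proof}
If $H$ is a subgraph of $G$, then $c(G)\le c(H)+|E(G)\setminus E(H)|$. So subgraphs of exhaustive graphs are exhaustive. By the usual monotone coupling of random graphs, we may therefore assume that $d=d_*/1000$.

Then $d\ge\ln n$ and $p\le1/2$, so the construction of Section \ref{sec:lower} applies. Also $d\ln L/L=(1+o(1))(\ln n)/1000$. Fix a complete transcript $\mathcal T$. Lemma \ref{lem:paths} gives $\Phi(V)\le n^{0.007}$.

We check the hypothesis of Lemma \ref{lem:exhaustive} for the layered orientation. A union of at most seven directed paths is described by a tuple $(P_1,\dots,P_7)$ of admissible sets, some possibly empty. Its edge set is the set $F$ of pairs that are consecutive in some $P_i$. If $|F|>|\bigcup_iP_i|$, then by \eqref{eq:spread},
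\[
\Pr[F\subseteq E\mid\mathcal T]\le 2p\cdot(2p)^{|\bigcup_iP_i|}.
\]
The tuple is determined by the $127$ cells of its Venn diagram. These cells are admissible, and their sizes sum to $|\bigcup_iP_i|$. Summing over all tuples, the probability that the hypothesis fails is at most
\[
2p\cdot\Phi(V)^{127}\le2p\cdot n^{0.889}=o(1),
\]
since $p=n^{-1+o(1)}$. The transcript is a.a.s.\ complete, so the theorem follows.
\end{proof}

We can now state the answer for all densities.

\begin{corollary}\label{cor:all}
Let $p=p(n)\in[0,1]$, $d=pn$, and $G=G(n,p)$. The following hold a.a.s.
\begin{enumerate}
\item If $d\le d_*/1000$, then $c(G)=|E|$.
\item If $d\ge d_*/1000$, then $c(G)=\Theta(nLt)$, which is \eqref{eq:main}.
\item If $d/d_*\to\infty$, then $c(G)=o(|E|)$.
\item For every $p$, we have $c(G)=O(n\log^2n/\log\log n)$. This is tight when $p=n^{-\alpha}$ for a fixed $0<\alpha<1$.
\end{enumerate}
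\end{corollary}

\begin{proof}
Part 1 is Theorem \ref{thm:exhaustive}. For fixed $n$, both $L/d$ and $t$ decrease as $d$ ranges over $[\ln n,n]$. At $d=\gamma d_*$ with $\gamma>0$ fixed, we have $Lt=(1+o(1))d_*$. Hence
\[
Lt/d\le(1+o(1))/\gamma\qquad\text{for all } d\ge\gamma d_* .
\]
Taking $\gamma=1/1000$ gives $\min\{d,Lt\}=\Omega(Lt)$, so Part 2 follows from Theorems \ref{thm:upper} and \ref{thm:lower}. Taking $\gamma$ arbitrarily large gives Part 3, since $|E|\ge nd/8$ by (P2).

For Part 4, the function $x/\ln x$ increases for $x\ge e$, so $Lt\le\ln n+\ln^2n/\ln\ln n$ in the range of Part 2. In the range of Part 1, a.a.s.\ $|E|=O(nd_*)$, which is smaller. Finally, $p=n^{-\alpha}$ gives $Lt=(1+o(1))\,\alpha(1-\alpha)\ln^2n/\ln\ln n$.
\end{proof}

\appendix

\section{Pseudocode}\label{sec:code}

Algorithm \ref{alg:main} summarizes Subsection \ref{sec:design}. Any reference to a set whose index is out of range is ignored.

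\begin{algorithm}[h]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{AnchorOrient}{$G=(V,E)$} \Comment{$n$ and $p$ determine $h$}
\State $U\gets V$
\While{$U\ne\emptyset$} \Comment{Process one level}
  \State $\mathrm{pool}\gets U$, \ $r\gets0$, \ $B_0\gets\emptyset$
  \While{some $v\in\mathrm{pool}$ has a neighbor $a_j\in A_j$ for every $1\le j\le r$}
    \State Binary search for the number $i$ of indices $j$ with $a_j\to v$
    \State Move $v$ from the pool to $B_i$
    \If{$|B_i|=10h$} \Comment{Rebuild}
      \State Query all edges inside $B_i$
      \State Find $A\prec A'\prec A''$ in $B_i$ by Lemma \ref{lem:split}
      \State Add $(B_{i-1}\cup A_i\cup B_i\cup A_{i+1}\cup B_{i+1})\setminus(A\cup A'\cup A'')$ to the pool
      \State Replace $B_{i-1},A_i,B_i,A_{i+1},B_{i+1}$ by $\emptyset,A,\emptyset,A',\emptyset,A'',\emptyset$; renumber
    \EndIf
  \EndWhile
  \State $C_0\gets B_0$, and $C_i\gets A_i\cup B_i$ for $1\le i\le r$
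  \State Query all edges inside a group or between consecutive groups
  \For{each $v\in\mathrm{pool}$ and each parity}
    \State Let $D_1,\dots,D_g$ be the groups of this parity containing a neighbor of $v$, in order
    \State Choose a neighbor $u_f\in D_f$ of $v$ for each $f$
    \State Binary search for the number $j$ of indices $f$ with $u_f\to v$
    \State Query all edges from $v$ to $D_j\cup D_{j+1}$
  \EndFor
  \State $U\gets\mathrm{pool}$ \Comment{Promote}
\EndWhile
\State \textbf{Return} the orientation implied by the answers and transitivity
\EndProcedure
\end{algorithmic}
\end{algorithm}

\end{document}
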